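\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\les}{\lessapprox}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
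\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfj}{\mathsf{j}}
\newcommand{\pex}{\psi_{\mathrm{exact}}}
\newcommand{\phfb}{\psi_{\mathrm{HFB}}}
\newcommand{\pren}{\psi_{\mathrm{ren}}}

\begin{document}

\title[HFB Approximation with Macroscopic Depletion]{The Hartree--Fock--Bogoliubov Approximation of Interacting Bosons with Macroscopic Depletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bosons in $\rr^3$ with repulsive interaction $N^{3\beta-1}v(N^\beta x)$, $0<\beta<1$. Chong and Zhao showed that the Hartree--Fock--Bogoliubov (HFB) system describes the evolution of squeezed states with $O(1)$ non-condensed particles, up to an error $e^{Ct}N^{(\beta-1)/2}$ in Fock space. We allow any number $M\le N$ of non-condensed particles, assuming only that their occupation numbers are bounded and that their kinetic energy is $O(N)$. Up to a factor $(N(1+t))^\varepsilon$, the error is at most $(M_*/N)^{1/2}+N^{\beta-1}M_*^{1/4}$, where $M_*=\min(M,N^{2/3})$, and examples show that both terms occur. Consequently the HFB approximation holds for all such states if and only if $\beta<\frac56$. We also construct a renormalized quasifree approximation that holds for all such states and all $\beta<1$. The proof combines Strichartz estimates for orthonormal systems with a normal form transformation in Fock space.
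\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a gas of Bosons in $\rr^3$ whose $n$-particle wave functions obey
\begin{equation}\label{schr}
i\partial_t\Psi_n=\Big(-\sum_{j=1}^n\Delta_{x_j}+\frac1N\sum_{i<j}v_N(x_i-x_j)\Big)\Psi_n,\qquad v_N(x)=N^{3\beta}v(N^\beta x).
\end{equation}
Here $0<\beta<1$, the expected value of $n$ is of order $N$, and $v\ge0$ is an even Schwartz function, not identically zero.

The HFB system is meant to describe a condensate together with a cloud of non-condensed particles. Our first goal is to determine how large the cloud may be for this description to be correct in the norm of the state space. Our second goal is to repair the description when it is not correct.

The answer depends on $\beta$, because the scattering length of $N^{-1}v_N$ differs from its Born approximation by a relative amount $N^{\beta-1}$. The HFB system uses the true scattering length for two condensed particles, but only the Born approximation for a condensed and a non-condensed particle. This inconsistency is familiar in physics, where it accounts for the spurious gap in the HFB spectrum \cite{Gr,Mo}. Its cost can be guessed as follows. Particles of momentum $\lambda$ that cross the condensate in unit time can fill $\lambda^4$ modes, and their kinetic energy is then $O(N)$ if $\lambda\le N^{1/6}$. Each of them stays in the condensate for a time $\lambda^{-1}$ and acquires a wrong phase $N^{\beta-1}\lambda^{-1}$. These errors add in quadrature to $N^{\beta-1}\lambda$, which suggests a threshold at $\beta=\frac56$. We prove that this guess is right.

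The Fock space approach to \eqref{schr} goes back to Hepp \cite{He}, and it was made quantitative by Rodnianski and Schlein \cite{RS}. For $\beta>0$, convergence of the marginal densities was proved by Erd\H{o}s, Schlein and Yau \cite{ESY}. Grillakis, Machedon and Margetis \cite{GMM} obtained approximations in norm by including pair excitations. Norm approximations are now known for $\beta<\frac12$ \cite{NN}, for $\beta<1$ \cite{BCS,BNNS} and for $\beta=1$ \cite{COS}. For $\beta=0$ they hold uniformly in time \cite{NRS}.

The HFB system was derived in \cite{GM1,BBCFS}. It was justified for short times and $\beta<\frac23$ in \cite{GM2}, and for all times and $\beta<1$ by Chong and Zhao \cite{CZ}, with an error that grows exponentially in time. Global estimates for the system are proved in \cite{CGMZ,CDGMZ}, and the second of these papers anticipates a polynomial growth of the error.

To our knowledge, in all these norm approximations the cloud is a vanishing fraction of the gas. Macroscopic thermal clouds were treated by Caporaletti, Deuchert and Schlein \cite{CDS}, for $\beta=0$ and at the level of the one-particle density matrix. Collision corrections to the HFB equations are studied in \cite{CH}.

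\section{Background and Main Results}
\subsection{Notations and Earlier Results}
Let $\mathcal F$ be the symmetric Fock space over $\gh=L^2(\rr^3)$, with vacuum $\Omega$. Equation \eqref{schr} is generated by
\[
H=\int dx\,\nabla a_x^*\cdot\nabla a_x+\frac1{2N}\int dxdy\,v_N(x-y)a_x^*a_y^*a_ya_x .
\]
For $\phi\in\gh$ and a symmetric kernel $k\in L^2(\rr^6)$, put
\[
\mathcal A(\phi)=\int dx\,\{\bar\phi(x)a_x-\phi(x)a_x^*\},\qquad
\mathcal B(k)=\frac12\int dxdy\,\{\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\},
\]
and $\sh(k)=k+\frac1{3!}k\bar kk+\cdots$. We identify operators with their kernels. We study
\[
\pex(t)=e^{-itH}e^{-\sqrt N\mathcal A(\phi_0)}e^{-\mathcal B(k_0)}\Omega,
\]
and we measure errors up to a phase, by $d(\psi,\psi')=\min_{\chi\in\rr}\|\psi-e^{i\chi}\psi'\|_{\mathcal F}$.

The HFB evolution is the family of squeezed states $\phfb(t)=e^{-\sqrt N\mathcal A(\phi_t)}e^{-\mathcal B(k_t)}\Omega$ with the same initial value whose expectations satisfy
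\begin{equation}\label{hfb}
i\partial_t\langle O\rangle=\langle[O,H]\rangle\quad\text{for all polynomials $O$ of degree at most two in }a,a^* .
\end{equation}
Written out for $\langle a\rangle$, $\langle a^*a\rangle$ and $\langle aa\rangle$, this is the system for $(\phi,\Gamma,\Lambda)$ studied in \cite{GM2,CZ}. For fixed $N$ and data of finite energy it has a unique global solution \cite{BBCFS}. The result that we improve is the following.

\begin{theorem}[Chong and Zhao \cite{CZ}]\label{thmCZ}
Let $\alpha>\frac12$ and $2\alpha\beta<1$. Suppose that the energy per particle, $\|\phi_0\|_{H^{2+\alpha}}$, the norms $\|\nabla_{x+y}^j\sh(2k_0)\|_{L^2}$ for $j\le2$, and certain Sobolev norms of $\Gamma_0$ and $\Lambda_0$ are bounded uniformly in $N$. Then $d(\pex(t),\phfb(t))\le Ce^{Ct}N^{(\beta-1)/2}$.
\end{theorem}

\subsection{A Renormalized System}
We now define a second quasifree evolution, in which all interactions with the condensate are renormalized in the same way. As in \cite{BDS,BCS}, we start from a scattering equation. Put
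\[
\omega=(-2\Delta+1+N^{-1}v_N)^{-1}v_N,\qquad w=v_N(1-\omega/N),\qquad \tilde w=v_N-w .
\]
Write $L=i\partial_t+\Delta$, and let $\varphi$ solve
\begin{equation}\label{hartree}
L\varphi=(w*|\varphi|^2)\varphi,\qquad\varphi(0)=\phi_0 .
\end{equation}
Define the operators
\[
q=w*|\varphi|^2+w(x-y)\varphi(x)\bar\varphi(y),\quad m=w(x-y)\varphi(x)\varphi(y),\quad K=-\omega(x-y)\varphi(x)\varphi(y).
\]
Let $\mathcal W(t)$ be the propagator of $d\Gamma(-\Delta+q)+\frac12\int\{m(x,y)a_x^*a_y^*+\hc\}$. Conjugation by $\mathcal W(t)e^{-\mathcal B(k_0)}$ turns $a_x$ into $\su_x+\sv_x^*$, where
\[
\su_x=\int dz\,U(t,x,z)a_z,\qquad \sv_x^*=\int dz\,S(t,x,z)a_z^*,
\]
\begin{equation}\label{bog}
LU=qU+m\bar S,\qquad LS=qS+m\bar U,\qquad S_0=\sh(k_0),\quad U_0=(1+S_0S_0^*)^{1/2}.
\end{equation}
The commutation relations give $UU^*=1+SS^*$ and $US^T=SU^T$. Put $\gamma=SS^*$ and $\sigma'=SU^T-K$. The response $f$ of the condensate to the cloud is defined by $f(0)=0$ and
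\begin{equation}\label{feq}
Lf=qf+m\bar f+\frac1{\sqrt N}\int dy\,v_N(x-y)\{\gamma(y,y)\varphi(x)+\gamma(x,y)\varphi(y)+\sigma'(x,y)\bar\varphi(y)\}.
\end{equation}
Finally, with $\Phi=\sqrt N\varphi$, set
\[
\cM(t)=e^{-\mathcal A(\Phi+f)}\,\mathcal W(t)\,e^{-\mathcal B(k_0)},\qquad\pren(t)=\cM(t)\Omega .
\]

\subsection{Main Results}
Let $1\le M\le N$ and $M_*=\min(M,N^{2/3})$. For a constant $C_0$, our hypothesis is
\begin{equation}\label{data}
\|\phi_0\|_{H^2}\le C_0,\quad\|k_0\|_{\op}\le C_0,\quad\|\sh(k_0)\|_{L^2}^2\le C_0M,\quad\|\nabla_x\sh(k_0)\|_{L^2}^2\le C_0N .
\end{equation}
Thus the cloud has bounded occupation numbers, $O(M)$ particles and kinetic energy $O(N)$. The data of Theorem \ref{thmCZ} satisfy \eqref{data} with $M=1$.

\begin{theorem}\label{thm1}
Let $0<\beta<1$ and $\varepsilon>0$. There is $C=C(v,\beta,C_0,\varepsilon)$ such that, for all data satisfying \eqref{data} and all $t\ge0$,
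\[
d(\pex(t),\phfb(t))\le C\,(N(1+t))^\varepsilon\Big(\sqrt{M_*/N}+N^{\beta-1}M_*^{1/4}\Big).
\]
\end{theorem}

Both terms are attained.

\begin{theorem}\label{thm2}
Fix $\phi_0\in H^2$ with $\|\phi_0\|_{L^2}=1$. Let $M=N^{4a}$, where $0<a\le\min(\frac16,1-\beta)$, $a<\beta$ and $a\ne\beta-\frac12$. There are $t_0,c>0$ and, for all large $N$, a kernel $k_0$ satisfying the last three conditions of \eqref{data} with $C_0=1$, such that
\[
d(\pex(t_0),\phfb(t_0))\ge c\Big(\sqrt{M/N}+N^{\beta-1}M^{1/4}\Big).
\]
\end{theorem}

Taking $M=N$ in Theorem \ref{thm1} and $a=1-\beta$ in Theorem \ref{thm2} gives the exact range of validity.

\begin{cor}
If $\beta<\frac56$, the HFB error is $O(N^\varepsilon(N^{-1/6}+N^{\beta-5/6}))$ for all data satisfying \eqref{data} with $M=N$, for times up to any fixed power of $N$. If $\frac56\le\beta<1$, there are such data for which the error at a fixed time does not tend to zero.
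\end{cor}

The renormalized approximation has no such threshold.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm1},
\[
d(\pex(t),\pren(t))\le C\,(N(1+t))^\varepsilon\Big(\sqrt{M_*/N}+N^{\beta-1}+N^{\frac{\beta-1}2}\big(M_*N^{-2/3}\big)^{3/8}\Big).
\]
For every $M\le N$ and $0<\beta<1$, the last factor is $O(N^{-1/6}+N^{(\beta-1)/2})$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} improves Theorem \ref{thmCZ} in the class of data, in the power of $N$ and in the growth in time. Suppose that $M$ is a positive power of $N$ and that the bound of Theorem \ref{thm1} tends to zero. Then Theorem \ref{thm2} shows that its exponent is optimal if $M_*^{1/4}\le N^\beta$, which always holds for $\beta\ge\frac16$. We do not claim optimality in the remaining cases, and we do not remove the factor $(N(1+t))^\varepsilon$. The Gibbs states of \cite{CDS} have unbounded occupation numbers and are not covered by \eqref{data}.
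\end{remark}

\begin{remark}
Two ideas in the proof are borrowed. The first is to iterate Strichartz estimates on finitely many sectors of $\mathcal F$, as in \cite{GM2,CZ}. With a large cloud this iteration is not small, because of the terms that create three or four excitations. We remove those terms by a cubic and quartic transformation. Cubic transformations were used for Bose gases with few excitations in \cite{BBCS,COS}. The main new step is to control such a transformation, to all orders, in the presence of a rough macroscopic cloud.
\end{remark}

\section{Global Estimates for the Condensate}
Fix $D>0$ and work on $I=[0,N^D]$ with $N$ large. We write $A\les B$ if $A\le C_\varepsilon N^\varepsilon B$ for every $\varepsilon>0$. It suffices to prove Theorems \ref{thm1} and \ref{thm3} on $I$ with $\les$, since they are trivial for bounded $N$ and for $t\ge N^{1/\varepsilon}$. We use the parameters
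\begin{gather*}
\kappa=N^{\frac{\beta-1}2},\qquad\eta=N^{-1/4},\qquad\delta=\kappa+\eta,\qquad\mu=M_*^{1/8},\qquad\vartheta=\mu^3\eta,\\
\rho_1=\mu^4\eta^2=\sqrt{M_*/N},\qquad\rho_2=M^{1/6}\eta^2,\qquad\cE=\kappa^2+\delta\vartheta .
\end{gather*}
Since $M\le\mu^{12}\le N$, they satisfy
\begin{equation}\label{param}
\begin{gathered}
(M/N)^{1/4}\le\vartheta\le1,\qquad\mu^2\rho_1=\vartheta^2,\qquad\rho_1^2\le\eta\vartheta,\qquad\rho_2\le\min(\rho_1,\eta),\\
\cE=\kappa^2+(\kappa^2\mu^2\rho_1)^{1/2}+\rho_1/\mu .
\end{gathered}
\end{equation}
The rates in Theorems \ref{thm1} and \ref{thm3} are comparable to $\rho_1+\kappa^2\mu^2$ and $\rho_1+\cE$.

\subsection{Dispersive Estimates}
Functions may take values in a Hilbert space, whose norm is written $|\cdot|$. In particular, an operator $B$ is viewed as an $\gh$-valued function of $x$, with $|B|(x)=\|B(x,\cdot)\|_{L^2}$. Its $L^2$ norm is then its norm in the Schatten class $\gS^2$. On functions of two particles, $\Delta$ means $\Delta_x+\Delta_y$. We write $L^pL^q=L^p_tL^q_x$, $F^\sharp=e^{-it\Delta}F$, and
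\[
\|F\|_{\col}=\sup_z\|F(t,x,x+z)\|_{L^2_{t,x}},\qquad\|F\|_v=\|v_N(x-y)^{1/2}F\|_{L^2_{t,x,y}}\lesssim\|F\|_{\col}.
\]
The Littlewood--Paley projections in $x$ are $P_\ell$, $\ell=1,2,4,\dots$, with $P_1=P_{\le1}$. Note that
\begin{equation}\label{bern}
|P_{\le\ell}B|(x)\lesssim\ell^{3/2}\|B\|_{\op}.
\end{equation}

The $\cV^p$ norm of a path in a Banach space is the sum of its supremum and its $p$-variation. A $p$-atom is a step function $\sum1_{I_j}\xi_j$ with $\sum\|\xi_j\|^p\le1$, and $\cU^p$ is the associated atomic space. An $L^q_t$ estimate for constant vectors extends to paths in $\cU^p$ for $p\le q$. For continuous paths, $\cV^p\subset\cU^q$ if $p<q$; see \cite{KoT,HHK}, whose stopping time proof works in any Banach space. By H\"older's inequality between $\cV^1$ and $\cV^p$, we get for $q>1$ and $A\ge N^{-C}$ that
\begin{equation}\label{transfer}
\|F\|_{\cV^1}\le N^C\ \text{ and }\ \|F\|_{\cV^p}\les A\ \text{ for all }p>q\quad\Longrightarrow\quad\|F\|_{\cU^q}\les A .
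\end{equation}
Whenever we use \eqref{transfer}, the equation for $F$ bounds $\partial_tF$ by a power of $N$. Also, an absolutely continuous path is a superposition $B(0)+\int1_{t>s}\dot B(s)\,ds$ of step functions. In a multilinear estimate it can therefore be \emph{frozen}, that is, treated as a constant, at the price of its $\cV^1$ norm.

We use the Strichartz estimates \cite{KT} freely. The endpoint estimate in the variable $x-y$ and its dual give, with Minkowski's inequality and $\|v_N\|_{3/2}\sim N^\beta$,
\begin{equation}\label{pair}
\|e^{it\Delta}F\|_v\lesssim N^{\beta/2}\|F\|_2,\qquad
\Big\|\int_0^t\big(V(x-y)F\big)^\sharp ds\Big\|_{\cV^2}\lesssim\|V\|_{6/5}\|F\|_{\col}.
\end{equation}
We need two collapsing estimates of the kind used in \cite{GM2}:
\begin{align}
\|e^{it\Delta}F\|_{\col}&\lesssim\|F\|_2^{1/2}\|\nabla_xF\|_2^{1/2},\label{col1}\\
\big\||\nabla_x|^{1/2}\big[(e^{it(\Delta_x-\Delta_y)}P_{\le\ell}F)(x,x+z)\big]\big\|_{L^2_{t,x}}&\lesssim\ell\,\|F\|_2 .\label{col2}
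\end{align}
They follow from Plancherel's theorem and the Cauchy--Schwarz inequality, with a dyadic summation for \eqref{col1}. Indeed, the integral of the Dirac mass at $\tau=|\xi|^2\pm|\zeta-\xi|^2$ over $|\xi|\le\ell$ is $O(\ell)$ for the upper sign and $O(\ell^2/|\zeta|)$ for the lower sign. The bilinear Strichartz estimate \cite{Bo,KV}, summed over the frequencies of $g$, gives
\begin{equation}\label{bil}
\|e^{it\Delta}g\otimes e^{it\Delta}P_\ell h\|_{\col}\lesssim\ell^{-1/2}\|g\|_{H^2}\|P_\ell h\|_2 .
\end{equation}
Finally, we use the Strichartz estimate for orthonormal systems of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, in the range obtained by Frank and Sabin \cite[Theorem 8]{FS}, and its dual:
\begin{align}
\|e^{it\Delta}B\|_{L^pL^q}&\lesssim\|B\|_{\gS^{4q/(q+2)}},&&\tfrac2p+\tfrac3q=\tfrac32,\quad2\le q<4,\label{fs}\\
\Big\|\int e^{-it\Delta}h(t)e^{it\Delta}dt\Big\|_{\gS^{2q}}&\lesssim\|h\|_{L^pL^q},&&\tfrac2p+\tfrac3q=2,\quad2<q<\infty.\label{fsdual}
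\end{align}

\subsection{The Scattering Function and the Condensate}
The maximum principle gives $0\le\omega\le(-2\Delta+1)^{-1}v_N\lesssim N^\beta$. Hence $\frac12v_N\le w\le v_N$. Let $\omega_\ell=(-2\Delta+\ell^2)^{-1}w$, so that $\omega_1=\omega$. This is the convolution of $w$ with $e^{-\ell|x|/\sqrt2}/(8\pi|x|)$, and we read off
\begin{equation}\label{omega}
\begin{gathered}
0\le\tilde w\lesssim\kappa^2v_N,\qquad\textstyle\int\tilde w\sim\kappa^2,\qquad\|\omega-\omega_\ell\|_\infty\lesssim\min(\ell,N^\beta),\\
\|\omega_\ell\|_2+\|\nabla\omega_\ell\|_{6/5}+\ell\|\omega_\ell\|_{6/5}\lesssim\ell^{-1/2},\\
\|\nabla\omega\|_2+\|\nabla^2\omega\|_{6/5}+\|w\|_{6/5}\lesssim N^{\beta/2},\qquad\|\omega(\cdot+z)-\omega\|_2\lesssim|z|^{1/2}.
\end{gathered}
\end{equation}
When these functions multiply a function of $(x,y)$, their argument is $x-y$. We have
\begin{equation}\label{ident}
L(\omega_\ell F)=-wF+\cR_\ell F,\qquad\cR_\ell F=\ell^2\omega_\ell F+2\nabla\omega_\ell\cdot(\nabla_x-\nabla_y)F+\omega_\ell LF .
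\end{equation}

\begin{prop}\label{propphi}
Uniformly in $N$, $\|\varphi\|_{L^\infty H^2\cap L^2W^{2,6}}+\|\varphi^\sharp\|_{\cV^1(H^2)}\lesssim1$.
\end{prop}

\begin{proof}
Let $Lu=(\int w)|u|^2u$ with $u(0)=\phi_0$. The defocusing cubic equation satisfies global Strichartz bounds at the $H^2$ level that depend only on $C_0$ and $v$ \cite{CKSTT,Tao}. Since $\int|x|w\lesssim N^{-\beta}$, the function $u$ solves \eqref{hartree} up to an error whose $L^1H^1$ norm is $\lesssim N^{-\beta}\|u\|_{L^2W^{1,\infty}}^2\|u\|_{L^\infty H^2}$.

The $L^1H^1$ norm of $(w*(g_1g_2))g_3$ is bounded by a sum of products with one factor in $L^\infty H^1$ and two factors in $L^2L^\infty\supset L^2W^{1,6}$. Divide $[0,\infty)$ into $O(1)$ intervals on which $\|u\|_{L^2L^\infty}$ is small. A continuity argument on each interval gives $\|\varphi-u\|_{L^\infty H^1\cap L^2W^{1,6}}\lesssim N^{-\beta}$. Thus $\|\varphi\|_{L^2L^\infty}\lesssim1$. We conclude from $\|L\varphi\|_{H^2}\lesssim\|\varphi\|_\infty^2\|\varphi\|_{H^2}$ and Gronwall's inequality.
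\end{proof}

The norms of $q$ and $m$ are $O(\|\varphi\|_\infty^2)$ on $L^2$ and $O(\|\varphi\|_\infty\|\varphi\|_{W^{1,\infty}})$ on $H^1$. Both are integrable in time. Hence $U^\sharp$ and $S^\sharp$ have $\cV^1$ norm $O(1)$ as operators on $L^2$, and they can be frozen. If $X(t)$ is the propagator of $-\Delta+q$, the same is true of $X^\sharp$ on both $L^2$ and $H^1$.

\section{Estimates for the Non-condensed Particles}
Write $S=S^c+S^v$, where $S^c=XS_0$ is the transported cloud. Put $M_\ell=\min(M,N\ell^{-2})$. We also use the Hilbert norm
\[
\|g\|_*^2=(N/M)^{1/2}\|g\|_2^2+(M/N)^{1/2}\|\nabla_xg\|_2^2 .
\]
It dominates the right side of \eqref{col1}, and operators bounded on $L^2$ and $H^1$ are bounded for it. By \eqref{data} and \eqref{param}, $\|S_0\|_*\lesssim(MN)^{1/4}\le N^{1/2}\vartheta$.

\begin{prop}\label{propS}
For dyadic $\ell\le N$ we have
\begin{gather}
\|S^v\|_{L^4L^3}\lesssim1,\qquad\|P_\ell S\|_{L^\infty L^2}\lesssim M_\ell^{1/2},\qquad\|P_{>N}S\|_{L^4L^3}\lesssim N^{-1/2},\label{S1}\\
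\|S\|_{L^4L^6}\les N^{1/4},\qquad\ell^{1/2}\|P_\ell S\|_{L^4L^3}\lesssim N^{1/4}M^{1/6},\qquad\|S\otimes S\|_{\col}\les N^{1/2}\mu^2,\label{S2}\\
\|\varphi\otimes S\|_{\col}+\|\nabla\varphi\otimes S\|_{\col}\les\mu^3,\qquad\ell^{1/2}\|\varphi\otimes P_\ell S\|_{\col}\les\mu^4,\label{S3}\\
\|\sigma'\|_{\col}\les N^{1/2}\vartheta,\qquad\|f\|_{L^4L^3\cap L^\infty L^2}\les\vartheta .\label{S4}
\end{gather}
\end{prop}

\begin{proof}
Write $S^v=K\bar U+Y$. By \eqref{bog} and \eqref{ident},
\[
(L-q)Y=\cR_1(\varphi\otimes\varphi)\,\bar U+qK\bar U+K(\bar q\bar U+\bar mS),\qquad Y(0)=-K(0)\bar U_0 .
\]
In the first term on the right we freeze $U^\sharp$ and use \eqref{pair} and \eqref{omega}. Here $\varphi\otimes\varphi$ has two derivatives, and $L(\varphi\otimes\varphi)$ has one derivative, bounded in $\|\cdot\|_{\col}$. The other terms are $O(1)$ in $L^1L^2$ and $O(N^{\beta/2})$ in $L^1H^1$. Gronwall's inequality gives
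\[
\|Y^\sharp\|_{\cV^2(L^2)}\lesssim1,\qquad\|Y^\sharp\|_{\cV^2(H^1)}\lesssim N^{\beta/2}.
\]
By \eqref{omega}, $|K\bar U|\lesssim|\varphi|$ and $\|P_\ell K\bar U\|_{L^q_x}\lesssim\ell^{-1/2}\|\varphi\|_{W^{1,q}}$. These two bounds are sufficient for the contribution of $K\bar U$ to \eqref{S1}--\eqref{S3}.

Now let $S'=S^c+Y$. The path $S'^\sharp$ has $\cV^2$ norm $O(1)$ in the operator norm, $O(M^{1/2})$ in $L^2$ and $O(N^{1/2})$ in $H^1$. This proves \eqref{S1}. H\"older's inequality gives, for $r\ge2$,
\begin{equation}\label{schatten}
\|S'^\sharp\|_{\cV^2(\gS^r)}\lesssim M^{1/r},\qquad\|P_{\ge\ell}S'^\sharp\|_{\cV^2(\gS^r)}\lesssim M_\ell^{1/r}.
\end{equation}
For $S^c$ the same bounds hold in $\cV^1$. We apply \eqref{fs} with $q=3$. We also apply it with $q$ close to $4$ and interpolate with an ordinary Strichartz estimate. The result is
\[
\|P_\ell S'\|_{L^4L^3}\lesssim M_\ell^{5/12},\qquad\|P_\ell S'\|_{L^{8/3}L^4}\les M_\ell^{3/8},
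\]
and likewise for $S'$ with $M$ in place of $M_\ell$. Interpolating the second bound with \eqref{bern} gives $\|P_\ell S'\|_{L^4L^6}\les\ell^{1/2}M_\ell^{1/4}\le N^{1/4}$. For $\ell>N$, Bernstein's inequality gives the summable bound $\ell^{1/2}M_\ell^{1/2}$. Since $\eta M^{5/12}\le\mu^2$, we obtain \eqref{S2}.

Placing $\varphi$ or $\nabla\varphi$ in $L^8L^4$ or in $L^4L^3$ gives the bound $\min(M^{3/8},N^{1/4})=\mu^3$ in \eqref{S3}. Combining it with \eqref{bil} and \eqref{transfer}, we get
\[
\ell^{1/2}\|\varphi\otimes P_\ell S'\|_{\col}\les\min\big(\ell^{1/2}N^{1/4},M^{1/2},\ell^{-1}N^{1/2}\big)\le\mu^4 .
\]

Next, $\sigma'=S'U^T+K\bar\gamma$. The first term is bounded by \eqref{col1}, because $S'^\sharp$ has $\cU^2$ norm $\les N^{1/2}\vartheta$ for $\|\cdot\|_*$. The second term is pointwise $O(|\varphi(x)||S|(y))$, and $\mu^3\le N^{1/2}\vartheta$. Finally, in \eqref{feq} the term with $\sigma'$ is $\les\vartheta$ in $L^1L^2$. The terms with $\gamma$ are $\lesssim N^{-1/2}\|\varphi\otimes S\|_{\col}\|S\|_{L^4L^6}\les\vartheta$ in $L^{4/3}L^{3/2}$. The Strichartz estimates and Gronwall's inequality complete the proof.
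\end{proof}

\section{Fock Space Estimates}
\subsection{Explicit Form of $\cP$}
Up to a phase, the reduced vector $\cM^*\pex$ solves $i\partial_t\Xi=\cP\Xi$ with $\Xi(0)=\Omega$. To compute $\cP$, put
\[
\sfc_x=f(x)+\su_x+\sv_x^*,\qquad\sfl=\Phi(x)\sfc_y+\Phi(y)\sfc_x,
\]
so that $\cM^*a_x\cM=\Phi(x)+\sfc_x$. The kinetic energies in $H$ and in the generator of $\cM$ cancel. Up to a scalar, the rest of that generator is conjugated by $\cM$ into
\[
\frac1{2N}\int w\,\big\{\sfl^*\sfl+\big(\Phi(x)\Phi(y)(\sfl+\sfc_x\sfc_y)^*+\hc\big)\big\}+\int dx\,\{n(x)\sfc_x^*+\hc\},
\]
where $n$ is the last term of \eqref{feq}. We normal order the conjugated interaction by Wick's theorem, use $v_N(\Phi\otimes\Phi+SU^T)=w\,\Phi\otimes\Phi+v_N\sigma'$, and subtract. Dropping a real scalar, we find
\begin{equation}\label{P}
\begin{aligned}
\cP=\frac1{2N}\int dxdy\,:\!\Big\{&v_N(\sfl+\sfc_x\sfc_y)^*(\sfl+\sfc_x\sfc_y)-w\,\sfl^*\sfl+v_N\big(\sigma'\sfc_x^*\sfc_y^*+\hc\big)\\
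&+2v_N\big(\gamma(y,y)\sfc_x^*\sfc_x+\gamma(x,y)\sfc_x^*\sfc_y\big)\Big\}\!: .
\end{aligned}
\end{equation}
On any fixed number of sectors, $\|\cP(t)\|=O(N^C)$ with an absolute constant $C$. For fixed $N$ there is no difficulty with domains. In the interaction picture of the kinetic energy, all generators are bounded by the square of the number operator, and all propagators preserve the domains of its powers.

Put $\sfp=\su_x\su_y$, $\sfr=\Phi(x)\su_y+\Phi(y)\su_x$ and $\sfj=\sfj_1+\sfj_2$, where
\[
\sfj_1=\Phi(x)\sv_y^*+\Phi(y)\sv_x^*,\qquad\sfj_2=\sv_x^*\sv_y^* .
\]
The terms of $\cP$ that contain no annihilation operator, no $f$ and no $\sigma'$ are $\frac1{2N}\int v_N\sfp^*\sfj$ and
\begin{gather*}
\Sigma_B=\frac1{2N}\int\tilde w\,\sfr^*\sfj_1,\qquad
\Sigma_3=\frac1{2N}\int v_N\,\sfr^*\sfj_2,\\
\Sigma_2=\frac1N\int v_N\{\gamma(y,y)\su_x^*\sv_x^*+\gamma(x,y)\su_x^*\sv_y^*\}.
\end{gather*}
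We also put $\Sigma_0=\frac1{2N}\int w\,\sfp^*\sfj$. We will see that $\Sigma_B$ is cancelled in the exact evolution, but not in the HFB evolution.

Each monomial of $\cP$ has the form $N^{-1}\int V(x-y)(\cdots)$ with four \emph{slots}, two at $x$ and two at $y$. Up to conjugation, a slot holds $\Phi$, $f$, or a \emph{leg} $\su$ or $\sv$. The factor $\sigma'$ fills one slot at each point. Since $|\gamma(x,y)|\le|S|(x)|S|(y)$, we count $\gamma$ as two slots holding $|S|$. Each of $\su_x,\su_y,\su_x^*,\su_y^*$ occurs at most once, there are at most two factors $\Phi$, and $|V|\lesssim v_N$. Call the monomial \emph{weak} if $|V|\lesssim\kappa^2v_N$. A monomial of $\cP$ that is not weak has at most one factor $\Phi$, and none if it contains $\sigma'$.

A \emph{diagram} is the function of time obtained by contracting all legs of such a monomial, called the \emph{root}, with a family of time-dependent Hilbert--Schmidt tensors. The remaining variables of different tensors are contracted with one another, possibly through operators of norm at most one. No tensor receives both creation and annihilation legs. A tensor that receives a leg is called a \emph{block}. The blocks and the factors $f$ and $\sigma'$ are called \emph{units}.

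\begin{lemma}\label{diag}
A diagram with at least two units has $L^1(I)$ norm $\les\delta\Pi$, and $\les\kappa^2\Pi$ if its root is weak. Here $\Pi$ is the product of the $\cU^2$ norms of the blocks, the $L^\infty_t$ norms of the other tensors, and one factor $\vartheta$ for each $f$ or $\sigma'$. For a block that does not receive two $\su$-legs, the $\cU^4$ norm suffices.
\end{lemma}

\begin{proof}
Fix $(t,x,y)$ and apply the legs to their blocks. By the Cauchy--Schwarz inequality, the remaining contraction is at most the product of the resulting norms. In each block keep the $\su$-legs, or one $\sv$-leg if there are no $\su$-legs. Estimate every other $\sv$-leg by $|S|$. Three kinds of factors now fill the slots.
\begin{itemize}
\item A \emph{pair} is $\sigma'$ or a block with two $\su$-legs. It fills one slot at each point. Its norm $N^{-1/2}\|\cdot\|_v$ is $\les\vartheta$ by \eqref{S4} in the first case. In the second case it is at most $C\kappa$ times the $\cU^2$ norm, by \eqref{pair}.
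\item A \emph{single} is $f$ or a block with one leg kept. Its $L^4L^3$ norm is $\les\vartheta$ in the first case, and bounded by the $\cU^4$ norm in the second.
\item A \emph{large} factor is $\Phi$ or $|S|$. Its $L^4L^6$ norm is $\les N^{1/2}$ or $\les N^{1/2}\eta$, respectively.
\end{itemize}
Each unit gives a pair or a single. As there are at least two units, we can divide the slots into two \emph{halves}, each of which is a pair, a single times a large factor, or two singles at different points. In the norm $N^{-1/2}\|\cdot\|_v$, a single times $\Phi$ costs a factor $1$, and a single times $|S|$ costs $\eta$. Two singles cost $N^{-1/2}\|v_N\|_{3/2}^{1/2}\sim\kappa$, by Young's inequality. Now apply the Cauchy--Schwarz inequality to the two halves. If the root is not weak, one of the halves contains neither $\Phi$ nor $\sigma'$, and it supplies the factor $\delta$.
\end{proof}

For a time-dependent polynomial $W$ in $a,a^*$, write $W\prec A$ if, for every $n$,
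\[
\int_I|\langle\Xi',W\Xi\rangle|\,dt\les A
\]
for all $2$-atoms $\Xi,\Xi'$ with values in the first $n$ sectors. By duality and \eqref{transfer}, this implies
\begin{equation}\label{duh}
\Big\|\int_0^tW\Xi\,ds\Big\|_{\cU^2}\les A\|\Xi\|_{\cU^2}.
\end{equation}
The next proposition is proved in Section \ref{secP}.

\begin{prop}\label{normal}
We have $\Sigma_2,\Sigma_3\prec\rho_1$ and $\Sigma_B\prec\kappa^2\mu^2$. Moreover, there is a polynomial $\cT(t)$ in creation operators with the following properties. It vanishes at $t=0$, its kernels are $\les\rho_1$, their time derivatives are $O(N^C)$, and $\Sigma_0-i\dot\cT\prec\rho_1$. If $\cK=\cT-\cT^*$ and $\ad W=[W,\cK]$, then for every $n\ge1$,
\begin{equation}\label{nf}
\widetilde\cP:=\cP+\sum_{j=1}^n\frac1{j!}\big(\ad^j\cP-\ad^{j-1}(i\dot\cK)\big)=\dot\chi+\cP_1+\cP_2+\Sigma+\Sigma^* .
\end{equation}
Here $\dot\chi$ is a real scalar, $\cP_1\prec\delta$, $\cP_1\Omega=0$, $\cP_2\prec\cE$, and $\Sigma=\Sigma_2+\Sigma_3+\Sigma_0-i\dot\cT$.
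\end{prop}

\subsection{Proof of Theorem \ref{thm3}}
The theorem follows from a more precise statement, which we need again in Section \ref{secsharp}.

\begin{prop}\label{exact}
Let $\Theta(t)=-i\int_0^t(\Sigma_0+\Sigma_2+\Sigma_3)\Omega\,ds$. On $I$ we have
\[
\|\Theta\|\les\rho_1,\qquad d(\cM^*\pex,\Omega+\Theta)\les\cE .
\]
\end{prop}

\begin{proof}
Put $\Xi_0=\Omega$ and $\Xi_{j+1}=-i\int_0^t(\widetilde\cP-\dot\chi)\Xi_j\,ds$. Each $\Xi_j$ occupies a bounded number of sectors. Since $\cP_1$ and $\Sigma^*$ annihilate $\Omega$, \eqref{duh} gives
\[
\|\Xi_j\|_{\cU^2}\les(\rho_1+\cE)(\rho_1+\delta)^{j-1}\quad(j\ge1),\qquad\|\cT\Omega+\Xi_1-\Theta\|\les\cE,\qquad\|\Theta\|\les\rho_1 .
\]
Let $E=\sum_{j\le n}\cK^j/j!$ and $\Xi=e^{-i\chi}E\sum_{j\le n}\Xi_j$, with $\chi(0)=0$. By \eqref{param}, $\rho_1(\rho_1+\delta)\lesssim\cE$. Hence $\|e^{i\chi}\Xi-\Omega-\Theta\|\les\cE$.

Formula \eqref{nf} is the expansion to order $n$ of the generator conjugated by $e^{\cK}$. Therefore $(i\partial_t-\cP)E-E(i\partial_t-\widetilde\cP)$ is a finite sum of products, each with one factor $\cP$ or $\dot\cK$ and at least $n$ factors $\cK$. It follows that
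\[
\|(i\partial_t-\cP)\Xi\|\les N^C(\rho_1+\delta)^n,
\]
with $C$ independent of $n$. For $n$ large, the integral of the right side over $I$ is at most $N^{-1}$. The reduced evolution is unitary and $\Xi(0)=\Omega$, so Duhamel's formula finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We may assume $\kappa\mu\le1$, since otherwise there is nothing to prove. The vector $\cM^*\phfb$ is a pure quasifree state. Let $g=\langle a\rangle$ be its mean, $\alpha=\langle aa\rangle-g\otimes g$ its pairing function, and $\nu$ its centered density matrix. Purity means that $\nu(1+\nu)=\alpha\alpha^*$. The expected number of particles is thus $\|g\|_2^2+\tr\nu\le\|g\|_2^2+\|\alpha\|_2^2$, so that
\[
d(\phfb,\pren)\lesssim\|g\|_2+\|\alpha\|_2 .
\]
Theorem \ref{thm1} now follows from Theorem \ref{thm3}, \eqref{param} and the next proposition. Define $\tilde q$ like $q$, with $\tilde w$ in place of $w$. Then $\Sigma_B=\int\tilde q(x,y)\su_x^*\sv_y^*$.

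\begin{prop}\label{propHFB}
Let $\kappa\mu\le1$ and $\alpha_0=-i\int_0^t\{U^*\tilde qS+(U^*\tilde qS)^T\}\,ds$. On $I$ we have
\[
\|\alpha_0\|_2\les\kappa^2\mu^2,\qquad\|g\|_2+\|\alpha-\alpha_0\|_2\les\rho_1+\cE+\delta^{1/2}\kappa^2\mu^2 .
\]
\end{prop}

\begin{proof}
The first bound holds even in $\cV^2$, because $\Sigma_B\prec\kappa^2\mu^2$. Conjugation by $\cM$ preserves polynomials of degree at most two. Hence \eqref{hfb} becomes
\[
i\dot g=\langle[a,\cP]\rangle,\qquad i\dot\alpha=\langle[(a-g)\otimes(a-g),\cP]\rangle,\qquad g(0)=0,\quad\alpha(0)=0 .
\]
Test these equations against a $2$-atom $\xi$ and apply Wick's theorem. By purity, $\nu=\alpha B\alpha^*=B'\alpha^*$ with $\|B\|_{\op},\|B'\|_{\op}\le1$. We use the first form when $\nu$ joins two legs, and the second when it joins a leg to $\xi$. We obtain diagrams whose blocks are $\bar\xi$ and at most three copies of $g$, $\alpha$ or their conjugates.

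If $\bar\xi$ is the only unit, the root belongs to $\Sigma_2$ or $\Sigma_B$. The former contributes $\les\rho_1$, and the latter produces $\alpha_0$. Lemma \ref{diag} applies to all the other diagrams. Fix $p<2$ and let $y(\tau)$ be the sum of the $\cV^p$ norms of $g$ and $\alpha$ on $[0,\tau]$. As long as $y\le\delta^{-1/4}$, we get
\[
\|g\|_{\cV^2}+\|\alpha-\alpha_0\|_{\cV^2}\les\rho_1+\cE+\delta(y+y^3)\lesssim\rho_1+\cE+\delta^{1/2}y,
\]
and the $\cV^1$ norms are $O(N^{C+D})$. Given a small $\varepsilon>0$, take $p$ so close to $2$ that interpolation gives $y\lesssim N^\varepsilon(\rho_1+\kappa^2\mu^2+\delta^{1/2}y)$. The function $y$ is continuous and $y(0)=0$. Hence $y\lesssim N^\varepsilon(\rho_1+\kappa^2\mu^2)$ on all of $I$, and the claim follows.
\end{proof}

\section{Dispersive Estimates for $\cP$}\label{secP}
We now prove Proposition \ref{normal}. We begin with the creation terms that do not have to be removed.

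\begin{lemma}\label{sources}
We have $\Sigma_2,\Sigma_3\prec\rho_1$. Every weak monomial of the form $\bar\Phi\Phi\,\su^*\sv^*$ is $\prec\kappa^2\mu^2$.
\end{lemma}

\begin{proof}
A contraction of $2$-atoms is a $2$-atom. For a creation operator with kernel $J(t)$, it therefore suffices to bound $\int|\langle\xi,J\rangle|\,dt$ for $2$-atoms $\xi=\sum1_{I_j}\xi_j$. We fix $z=x-y$. All bounds will be uniform in $z$, and we omit translations from the notation.

\emph{Quadratic terms.} We claim that, for a function $h(t,x)$,
\begin{equation}\label{hclaim}
\Big\|\int U^*hS\,dt\Big\|_{\gS^2}\lesssim M^{1/3}\|h\|_{L^2L^3},\qquad\Big\|\int U^*hS\,dt\Big\|_{\gS^2}\les\mu^2\quad\text{if }|h|\le|\varphi||\varphi| .
\end{equation}
For $S^v$, use $\|hS^v\|_{L^{4/3}L^{3/2}}\lesssim\|h\|_{L^2L^3}$. For $S^c$, freeze $U^\sharp$ and $S^{c\sharp}$. The first bound then follows from \eqref{fsdual} with $q=3$ and \eqref{schatten}. For the second, split $S^c$ at a frequency $\ell\sim\mu^2$, so that $M_\ell\lesssim M_*$. The high frequencies give $\les M_\ell^{1/4}\lesssim\mu^2$, by \eqref{fsdual} with $q$ close to $2$. The low frequencies give $\ell\||\nabla|^{-1/2}h\|_{L^2_{t,x}}\lesssim\ell\|h\|_{L^2L^{3/2}}\lesssim\mu^2$, by the dual of \eqref{col2}.

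The bounds \eqref{hclaim} depend only on $|h|$. We may therefore multiply $h$ by a unimodular function of time, and by independent random signs on the intervals $I_j$. Averaging over the signs gives the same bounds for $(\sum_j\|\int_{I_j}U^*hS\,dt\|_{\gS^2}^2)^{1/2}$, and hence for $\int|\langle\xi,U^*hS\rangle|\,dt$. This proves the last assertion of the lemma. For $\Sigma_2$ we have $|h|\le N^{-1}|S||S|$, and the bound is $N^{-1/2}M^{1/3}\le\rho_1$.

\emph{The cubic term.} The kernel of $\Sigma_3$ is an average of $N^{-1/2}\int dx\,\bar\varphi\,S\otimes S\otimes\bar U$. If one factor $S$ has frequency above $N$, H\"older's inequality with \eqref{S1} and \eqref{S2} gives $\les N^{-3/4}$. Otherwise, decompose into terms with factors $P_\ell S$ and $P_{\le\ell}S$ (or $P_{<\ell}S$). Apply \eqref{col2} to the action of the second factor and $\bar U$ on $\bar\xi$. By the Cauchy--Schwarz inequality, it remains to prove
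\begin{equation}\label{neg}
\ell\,\big\||\nabla|^{-1/2}(\bar\varphi P_\ell S)\big\|_{L^2_{t,x}}\les\mu^4 .
\end{equation}
For output frequencies $\gtrsim\ell$ this is \eqref{S3}. For output frequencies $\ll\ell$ we may replace $\varphi$ by its part $g$ at frequencies comparable to $\ell$, and $\|g^\sharp\|_{\cV^1(L^2)}\lesssim\ell^{-2}$. The contribution of $S^v$ is controlled by $\|\bar gP_\ell S^v\|_{L^2L^{3/2}}\lesssim\ell^{-2}$.

For $S^c$, freeze both factors, so that $g=e^{it\Delta}g_0$. Consider output frequencies comparable to a dyadic number $r>0$, and tile frequency space by cubes $Q$ of side $r$. The map $h\,e^{it\Delta}1_Q(-i\nabla):L^2_x\to L^2_{t,x}$ has $\gS^2$ norm $Cr^{3/2}\|h\|_{L^2_{t,x}}$ and operator norm $\lesssim\|h\|_{L^5_{t,x}}$. By interpolation, its $\gS^6$ norm is $\lesssim r^{1/2}\|h\|_{L^{10/3}_{t,x}}$. Let $E_Q$ be this map for $h=\bar g_Q$, where $g_Q$ is the part of $g$ with frequencies in a fixed dilate of $Q$. At output frequency $r$, the map $\bar g\,e^{it\Delta}$ agrees with $\sum_QE_Q$. Since $E_QE_{Q'}^*=0$ for $Q\ne Q'$,
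\[
\Big\|\sum_QE_Q\Big\|_{\gS^6}^2\le\sum_Q\|E_Q\|_{\gS^6}^2\lesssim r\|g_0\|_2^2 .
\]
By \eqref{schatten} in $\gS^3$, each $r$ contributes $O(M^{1/3})=O(\mu^4)$ to \eqref{neg}. There are $O(\log N)$ values $r\ge N^{-D-1}$. The smaller ones contribute $O(1)$ in total, by Bernstein's inequality from $L^1_x$.
\end{proof}

Next we construct $\cT$. Let $F_1=N^{-1/2}(\varphi\otimes S+S\otimes\varphi)$ and $F_2=N^{-1}S\otimes S$. These are functions of $(t,x,y)$ with values in $\gh$ and $\gh^{\otimes2}$. If their values are read as creation operators, then $F_i=N^{-1}\sfj_i$. With the same reading, define
\[
LG_i=wF_i,\quad G_i(0)=0,\qquad\cT_i=\frac12\int dxdy\,G_i(t,x,y)\,\su_x^*\su_y^*,\qquad\cT=\cT_1+\cT_2 .
\]

\begin{lemma}\label{lemG}
We have $\|G_i^\sharp\|_{\cU^4}\les\rho_i$ and $\|G_i+\omega F_i\|_v\les N^{\beta/2}\rho_i$. Moreover, $G_i^\sharp=G'+G''$ with $\|G'\|_{L^\infty L^2}\les\eta$ and $\|G''\|_{\cU^2}\les\rho_i$.
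\end{lemma}

\begin{proof}
Up to exchanging $x$ and $y$, decompose $F_1$ into terms $F=N^{-1/2}\varphi\otimes P_\ell S$, and $F_2$ into terms $F=N^{-1}P_\ell S\otimes P_{\le\ell}S$ (or $P_{<\ell}S$), with $\ell\le N$. The remainders are $\les N^{-1}$ in $\|\cdot\|_{\col}$. By \eqref{pair} and \eqref{omega} they satisfy the asserted bounds, and we put their contribution into $G''$. For each of the other $O(\log N)$ terms we claim that
\begin{gather}
\ell^{1/2}\|F\|_{\col}+\ell^{-1/2}\|\nabla F\|_{\col}+\ell^{-3/2}\|LF\|_{\col}\les\rho_i,\label{F1}\\
\ell^{-1/2}\sup_{t,z}\|F(t,x,x+z)\|_{L^2_x}\lesssim\min(\rho_i,\eta).\label{F2}
\end{gather}
The first two terms of \eqref{F1} are bounded by \eqref{S2} and \eqref{S3}. By \eqref{bog} and \eqref{bern}, $|LP_{\le\ell}S|\lesssim\ell^{3/2}\|\varphi\|_\infty^2$. Placing the other factor in $L^\infty L^2$, and using $L\varphi\in L^2_{t,x}$ with \eqref{bern}, we see that the third term is $O(N^{-1/2})$. By \eqref{bern} and \eqref{S1}, the left side of \eqref{F2} is $O(N^{-1/2}\min(\ell,M_\ell^{1/2}))$ for $i=1$, and $O(N^{-1}\ell M_\ell^{1/2})$ for $i=2$. Since $\ell M_\ell^{1/2}\le N^{1/2}$, the claim follows.

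Let $LG=wF$ with $G(0)=0$, and let $0<s\le1$. By \eqref{ident} with $\ell'=\ell s^{-2}$, the function $G+\omega_{\ell'}F$ solves an equation with right side $\cR_{\ell'}F$. From \eqref{pair}, \eqref{omega}, \eqref{F1} and \eqref{F2} we get
\begin{equation}\label{split}
\|\omega_{\ell'}F\|_{L^\infty L^2}\lesssim s\min(\rho_i,\eta),\qquad\|(G+\omega_{\ell'}F)^\sharp\|_{\cV^2}\les s^{-1}\rho_i .
\end{equation}
Along any partition of $I$, the number of increments of $G^\sharp$ larger than $Cs\rho_i$ is therefore $\les s^{-4}$. Thus $\|G^\sharp\|_{\cV^p}\les\rho_i$ for all $p>4$, and \eqref{transfer} gives the $\cU^4$ bound. The case $s=1$ of \eqref{split} gives the decomposition $G'+G''$. It also gives the bound on $G+\omega F=(G+\omega_\ell F)+(\omega-\omega_\ell)F$, by \eqref{pair} and $\|\omega-\omega_\ell\|_\infty\lesssim\ell^{1/2}N^{\beta/2}$.
\end{proof}

The kernel of $\cT_i$ is $\frac12(U^{\sharp*}\otimes U^{\sharp*})G_i^\sharp$. It inherits the $\cU^4$ bound and the decomposition of $G_i^\sharp$. In $i\dot\cT$, the term in which the derivative falls on $G^\sharp$ is $\Sigma_0$. Hence the kernels of $\Sigma_0-i\dot\cT$ are $\les\rho_1$ in $L^1_tL^2$.

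The kernels of $\cT$ need not be small in $\cU^2$, so Lemma \ref{diag} is not sufficient when two $\su$-legs fall on $\cT$. The next lemma isolates the large part of such a contraction.

\begin{lemma}\label{lemZ}
We have
\begin{equation}\label{Z}
[\su_x,[\su_y,\cT_i]]=-N^{-1}\omega(x-y)\,\sfj_i+Z_i(t,x,y),
\end{equation}
where the kernels of the creation operators $Z_i$ satisfy $N^{-1/2}(\|Z_1\|_v+\mu^3\|Z_2\|_v)\les\cE$.
\end{lemma}

\begin{proof}
If $\su_x$ and $\su_y$ are both contracted with the factors $\su^*$ in $\cT_i$, we get
\[
(UU^*\otimes UU^*)G_i=G_i+(1\otimes\gamma)G_i+(\gamma\otimes UU^*)G_i .
\]
Since $|\gamma|\lesssim|S|$, each of the last two terms is bounded by $|S|$ times a function of $L^4L^3$ norm $\les\rho_i$. By Lemma \ref{lemG}, the contribution to $N^{-1/2}\|Z_i\|_v$ is $\les\delta\rho_i$.

In the other terms, one of the two legs, say $\su_x$, is contracted with the $\gh$-variable of a factor $S$ in $F_i$. Let $G_i[\tilde S]$ denote the corresponding part of $G_i$ with this factor replaced by $\tilde S$. Put $\eta_1=1$ and $\eta_2=\eta$. Placing the other factor in $L^4L^6$, we get from \eqref{pair}
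\begin{equation}\label{crude}
\|G_i[\tilde S]^\sharp\|_{\cV^2}\les\kappa\eta_i\|\tilde S\|_{L^4L^3}.
\end{equation}
For $\tilde S=S^v$, the first estimate in \eqref{pair} then gives a contribution $\les\kappa^2\eta_i$.

For $\tilde S=XS_0$, applying $U^\sharp(t)$ to the $\gh$-variable replaces $S_0$ by $B(t)^T$, where $B=U^\sharp S_0^T$. The pair $(US_0^T,SS_0^*)$ solves the linear system \eqref{bog} with data $(S_0U_0^T,S_0S_0^*)$. Hence $B$ has $\cV^1$ norm $O(N^{1/2}\vartheta)$ for $\|\cdot\|_*$. Freeze $B$, and apply \eqref{crude} with the variable $x$ measured in $\|\cdot\|_*$. Then \eqref{transfer} and \eqref{col1} give a contribution $\les\kappa\eta_i\vartheta$.

Altogether, $N^{-1/2}\|Z_i\|_v\les\delta\rho_i+\eta_i(\kappa^2+\kappa\vartheta)$. The lemma follows from \eqref{param}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
Only \eqref{nf} remains. We have $i\dot\cK=\Sigma_0-(\Sigma_0-i\dot\cT)+\hc$. The iterated commutators of $\Sigma_0-i\dot\cT$ and of its adjoint with $\cK$ are $\prec\rho_1^2\le\cE$.

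Expand all other commutators by Wick's theorem. Each resulting term consists of a root from $\cP$ or $\Sigma_0+\Sigma_0^*$ and some copies of $\cT_i$ or $\cT_i^*$, and the contractions join them into a \emph{connected} graph. Whenever two $\su$-legs of the root fall on the same copy, substitute \eqref{Z} or its adjoint. The first term of \eqref{Z} removes that copy and replaces $\sfp$ in the root by $-N^{-1}\omega\,\sfj$. The new root is weak, and it has four slots with at most two factors $\Phi$. A contraction between two of its legs can only join $\sv$ to $\sv^*$, and it gives a factor $\gamma$. The second term of \eqref{Z} is a block which counts as a pair in the proof of Lemma \ref{diag}.

The scalar terms add up to the vacuum expectation of the symmetric operator $\widetilde\cP$, and they form $\dot\chi$. The matrix element of any other term between $2$-atoms $\Xi',\Xi$ is a diagram with at least one block. We go through the possibilities.

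\emph{Case 1: at least two units.} Let $\cP_1$ be the sum of the monomials of $\cP$ that have both creation and annihilation legs. Then $\cP_1\Omega=0$, and $\cP_1\prec\delta$ by Lemma \ref{diag}. Consider any other diagram. If it contains some $Z_i$, it is $\les\cE$ by Lemma \ref{lemZ} and the proof of Lemma \ref{diag}, since the other half is $\les1$. If not, its root is weak, or it contains $f$, $\sigma'$ or a copy of $\cT_i$. Since $\rho_i\le\vartheta$, Lemma \ref{diag} bounds it by $\kappa^2+\delta\vartheta=\cE$.

In the remaining cases there is exactly one unit, and it is a block. Passing to the adjoint if necessary, we may assume that the root has only creation legs. The block is $\Xi'$ or a copy of $\cT_i^*$. If it is $\Xi'$, then by connectedness no copies are present. If it is a copy, the root cannot use all of its variables, since by connectedness the term would be a scalar. One half now consists of two large factors. By \eqref{S2} and \eqref{S3}, it costs $\mu^3$ if they are $\Phi$ and $|S|$, and $\mu^2$ if both are $|S|$.

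\emph{Case 2: two $\su$-legs.} The root has the form $\sfp^*\sfj$. If the block is a copy, it must be $\cT_2^*$, and the diagram is $\les\mu^3N^{-1/2}\|Z_2\|_v\les\cE$. The terms with block $\Xi'$ come from $\cP$, from $[\frac1{2N}\int v_N\sfp^*\sfp,\cT]$ and from $-i\dot\cK$. Their sum is
\[
\frac1{2N}\int\Big(v_N-\frac{v_N\omega}N-w\Big)\sfp^*\sfj=0 .
\]

\emph{Case 3: at most one $\su$-leg and at most one $\Phi$.} The other half is a single times $|S|$. The diagram is thus bounded by $\mu^3\eta=\vartheta$ times the $\cU^4$ norm of the block, with a further factor $\kappa^2$ if the root is weak. This suffices for weak roots. The other roots belong to $\Sigma_2$ or $\Sigma_3$. With block $\Xi'$, they are part of $\Sigma$. If the block is a copy, a root from $\Sigma_2$ gives $\mu^2\eta\rho_1\le\eta\vartheta$. For a root from $\Sigma_3$ the copy must be $\cT_2^*$, and we get $\vartheta\rho_2\le\eta\vartheta$.

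\emph{Case 4: two factors $\Phi$.} The root is weak and has the form $\bar\Phi\Phi\,\su^*\sv^*$. The terms with block $\Xi'$ are $\Sigma_B$, from $\cP$, and $-\Sigma_B$, from $[\frac1{2N}\int v_N\sfr^*\sfp,\cT_1]$. They cancel.

Suppose that the block is a copy. Placing one factor $\varphi$ in $L^2L^\infty$ and the single in $L^\infty L^2$, we bound the diagram by $\kappa^2\mu^3$ times the $L^\infty_t$ norms of all tensors. If there are at least two copies, this is $\les\kappa^2\mu^3\rho_1^2\le\kappa^2$. If there is only one, split it as in Lemma \ref{lemG}. Use the bound just stated for $G'$. For $G''$ use Lemma \ref{sources}, noting that the contraction of $G''$ with $\Xi$ and $\Xi'$ has $\cU^2$ norm $\les\rho_1$. The total is $\les\kappa^2(\mu^3\eta+\mu^2\rho_1)\lesssim\kappa^2$.

The terms that were bounded by $\cE$ form $\cP_2$.
\end{proof}

\section{Sharpness of the Fock Space Estimate}\label{secsharp}
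We prove Theorem \ref{thm2}. Put $\lambda=N^a=\mu^2$, so that $\rho_1=\lambda^2N^{-1/2}$. All time integrals are now over $[0,t_0]$, where $t_0$ is small and $N$ is large depending on $t_0$. The constants in $\lesssim$ and $\sim$ do not depend on $t_0$. We write $\tilde h(\tau,\zeta)=\int e^{it\tau-ix\cdot\zeta}h\,dtdx$.

\subsection{The Initial Data}
\begin{lemma}\label{modes}
There are orthonormal functions $e_1,\dots,e_n$, with $n\sim t_0\lambda^4$ and Fourier support in $\{\lambda\le|\xi|\le1.1\lambda\}$, such that $\|\varphi\,e^{it\Delta}e_j\|_{L^2_{t,x}}^2\gtrsim\lambda^{-1}$.
\end{lemma}

\begin{proof}
Let $h=1_{[0,t_0]}|\varphi|^2$, and let $J\ge0$ be the compression of $\int e^{-it\Delta}he^{it\Delta}dt$ to the frequency shell. Then $\tr J\sim t_0\lambda^3$, and $\|J\|_{\op}\lesssim\lambda^{-1}$ by \eqref{bil}. Since $\|\varphi(t)-\phi_0\|_2\lesssim t$, we have $|\tilde h(\tau,\zeta)|\ge t_0/2$ for $|\tau|\le c/t_0$ and $|\zeta|\le c$. Integrating over the shell, we get
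\[
\tr J^2\sim\int d\xi d\xi'\,|\tilde h(|\xi|^2-|\xi'|^2,\xi-\xi')|^2\gtrsim t_0^2\,\frac{\lambda^3}{\lambda t_0}=t_0\lambda^2 .
\]
If $c'$ is small, the eigenvalues below $c'/\lambda$ contribute at most half of this sum. The number of eigenvalues above $c'/\lambda$ is therefore comparable to $t_0\lambda^4$. Take their eigenfunctions.
\end{proof}

Let $k_0=\sum_je_j\otimes e_j$. Then $S_0=\sinh(1)k_0$, and the last three conditions of \eqref{data} hold with $C_0=1$ if $t_0$ is small. For a given $j$, put
\[
u=e^{it\Delta}e_j,\qquad u_1=Ue_j/\cosh(1),\qquad u_2=S\bar e_j/\sinh(1).
\]
These functions agree at $t=0$. By \eqref{bil}, $qu$ and $m\bar u$ are $O(t_0^{1/2}\lambda^{-1/2})$ in $L^1L^2$. By \eqref{bog} and Gronwall's inequality, $u_i-u$ obeys the same bound in $L^\infty L^2$. Hence
\begin{equation}\label{u}
\|\varphi\otimes u\|_{\col}\lesssim\lambda^{-1/2},\qquad\|\nabla(\varphi\otimes u)\|_{\col}\lesssim\lambda^{1/2},\qquad\|\varphi\otimes(u_i-u)\|_{\col}\lesssim t_0\lambda^{-1/2}.
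\end{equation}

\subsection{The Case $a<\beta-\frac12$}
By \eqref{param}, $\rho_1+\cE\lesssim N^{-c}\kappa^2\lambda$ for some $c>0$. Using \eqref{u}, we replace $u_i$ by $u$ and then $\tilde w$ by a multiple of the Dirac mass. This gives
\[
\int\langle u_1,\tilde qu_2\rangle\,dt=2\Big(\int\tilde w\Big)\|\varphi u\|_{L^2_{t,x}}^2+O\big(\kappa^2(t_0\lambda^{-1}+N^{-\beta})\big).
\]
The real part is $\gtrsim\kappa^2/\lambda$, by \eqref{omega} and Lemma \ref{modes}. Summing over $j$, we obtain
\[
\|\alpha_0(t_0)\|_2\ge n^{-1/2}|\langle k_0,\alpha_0(t_0)\rangle|\gtrsim t_0^{1/2}\kappa^2\lambda .
\]
By Proposition \ref{propHFB}, $\|\alpha(t_0)\|_2$ satisfies the same lower bound, and $\|g\|_2=o(\kappa^2\lambda)$. A centered pure quasifree state has overlap $\det(1+\nu)^{-1/4}$ with $\Omega$, and $\det(1+\nu)^2\ge\det(1+\alpha\alpha^*)\ge1+\|\alpha\|_2^2$. Therefore
\[
|\langle\pren,\phfb\rangle|\le(1+\|\alpha\|_2^2)^{-1/8}+\|g\|_2 ,
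\]
and, more precisely, $d(\phfb,\pren)\ge c\min(1,\|\alpha\|_2)-\|g\|_2$, because the Weyl operator of $g$ moves $\Omega$ by at most $\|g\|_2$. On the other hand, $d(\pex,\pren)=o(\kappa^2\lambda)$ by Theorem \ref{thm3}. Since $\kappa^2\lambda\le1$, Theorem \ref{thm2} follows in this case.

\subsection{The Case $a>\beta-\frac12$}
Now $\cE+\kappa^2\lambda\lesssim N^{-c}\rho_1$. We compare three-particle components. The vector $\cM^*\phfb$ has the form $c_0\exp(\int g'a^*+\frac12\int\alpha'a^*a^*)\Omega$, with $|c_0|\le1$, $\|g'\|_2\le2\|g\|_2$ and $\|\alpha'\|_2\le\|\alpha\|_2$. By Proposition \ref{propHFB}, its three-particle component is $\les\rho_1^2$. By Proposition \ref{exact}, it suffices to prove $\|\Theta_3\|\gtrsim t_0^{1/2}\rho_1$, where
\[
\Theta_3=\frac{-i}{\sqrt N}\int dtdxdy\,\{w\,\varphi(x)\sv_y^*\su_x^*\su_y^*+v_N\,\bar\varphi(x)\su_y^*\sv_x^*\sv_y^*\}\Omega .
\]
Let $a_j=\int\bar e_j(x)a_x\,dx$. Since $3\|\Theta_3\|^2\ge\sum_j\|a_j\Theta_3\|^2$, we only have to find, for each $j$, a symmetric unit vector $\Psi\in L^2(\rr^6)$ with $\sqrt N|\langle\Psi,a_j\Theta_3\rangle|\gtrsim1$. We take $\Psi$ in the range of $Q\otimes Q$, where $Q$ is the projection onto frequencies $|\xi|<\lambda$. Note that $S_0Q=0$ and $U_0Q=Q$.

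If an $\sv$-leg is contracted with $\Psi$, only $S^v$ contributes to it. Estimate this leg by $|S^v|$, and place both $|S^v|$ and the other leg acting on $\Psi$ in $L^4L^3$. The contribution is then at most
\[
C\sup_z\|\varphi\,u_i(\cdot+z)\|_{L^2L^3}\lesssim\lambda^{-1/4},
\]
by interpolation between \eqref{u} and the $L^2L^6$ estimate.

The remaining term is a fixed multiple of $\int w\,\varphi(x)u_2(y)\overline{(U\otimes U)\Psi}$. By \eqref{bog}, $(U^\sharp-1)Q$ has $\cV^1$ norm $O(t_0^{1/2})$ as an operator on $L^2$, and $O(t_0^{1/2}\lambda)$ as an operator from $L^2$ to $H^1$. So \eqref{col1} gives $\|(U\otimes U)\Psi-e^{it\Delta}\Psi\|_{\col}\lesssim(t_0\lambda)^{1/2}$. By \eqref{u} and \eqref{col1}, the term equals
\begin{equation}\label{last}
\Big(\int w\Big)\int dtdx\,h\,\overline{(e^{it\Delta}\Psi)(x,x)}+O(t_0^{1/2}+\lambda N^{-\beta}),\qquad h=1_{[0,t_0]}\varphi u .
\end{equation}

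Choose $\hat\Psi$ proportional to $\tilde h(|\xi_1|^2+|\xi_2|^2,\xi_1+\xi_2)$ on the set $|\xi_1|,|\xi_2|<\lambda$. The image of Lebesgue measure on this set under $(\xi_1,\xi_2)\mapsto(|\xi_1|^2+|\xi_2|^2,\xi_1+\xi_2)$ has density $\gtrsim\lambda$ on
\[
\mathcal D=\{(\tau,\zeta):\ 0.9\lambda\le|\zeta|\le1.2\lambda,\ |\tau-|\zeta|^2|\le\lambda^2/10\}.
\]
Indeed, the fibre consists of the points $\xi_{1,2}=\zeta/2\pm r\theta$, with $r\sim\lambda$ and $\theta\in\mathbb S^2$, and $|\xi_{1,2}|^2=\tau/2\pm r\zeta\cdot\theta<\lambda^2$ on an equatorial band of fixed width. The integral in \eqref{last} is therefore $\gtrsim\lambda^{1/2}\|\tilde h\|_{L^2(\mathcal D)}$.

It remains to see that $\tilde h$ is concentrated in $\mathcal D$. Let $\chi=1_{[0,t_0]}\varphi$ and $\chi_1=P_{\le c\lambda}\chi$, and let $\chi_2$ be a smooth truncation of $\chi_1$ to time frequencies at most $c\lambda^2$. For small $c$, the Fourier transform of $\chi_2u$ is supported in $\mathcal D$. On the whole time axis, $\|\chi-\chi_1\|_{L^4L^6}\lesssim\lambda^{-1}$. Since $\partial_t\varphi\in L^2L^6$, the path $\chi_1$ is bounded in $L^\infty_x$ and has total variation $O(\lambda^{1/2})$ there. Hence $\|\chi_1-\chi_2\|_{L^2L^\infty}\lesssim\lambda^{-3/4}$. Thus $\|h-\chi_2u\|_{L^2_{t,x}}\lesssim\lambda^{-3/4}$, and Lemma \ref{modes} gives $\|\tilde h\|_{L^2(\mathcal D)}\gtrsim\lambda^{-1/2}$.

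Since $a<\beta$, the quantity \eqref{last} is bounded below in modulus for small $t_0$ and large $N$. This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
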